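\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{question}{\sc Question}
\newtheorem*{thmA}{\sc Theorem \ref{thm:dim}}
\newtheorem*{thmB}{\sc Theorem \ref{thm:uniq}}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tang}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title[Secant varieties of tangential varieties of surfaces]{Defective secant varieties of tangential varieties of surfaces are cones, with one exception}
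\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimension of every secant variety of the tangential variety of an arbitrary complex projective surface. The defective ones are cones, except for one arising from the cubic Veronese surface. We also characterize the cases in which a general point is a sum of tangent vectors in only one way. The proofs differentiate the multiple curves which general $(3,2)$-points force into the base locus of a linear system.
\end{abstract}

\maketitle

\section{Introduction}

Palatini and Terracini classified all projective surfaces having a {\it secant variety} of unexpectedly small dimension; a modern proof is in \cite{CC02}. Secant varieties describe additive decompositions, for instance of forms and tensors. When the summands are tangent vectors rather than points, one is led to secant varieties of {\it tangential varieties}. Their dimensions have been computed for particular embeddings:
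\begin{enumerate}
\item[1.] for {\it Veronese varieties}, the answer conjectured in \cite{CGG02} was established in \cite{Ba05,BCGI09,AV18};
\item[2.] for {\it Segre--Veronese surfaces}, Catalisano and Oneto proved that there is never a defect \cite{CO18};
\item[3.] for certain {\it products with $\PP^1$}, and for sufficiently high powers of an ample line bundle, Ballico proved the same \cite{Ba21}.
\end{enumerate}
Here we look for the analogue of the Palatini--Terracini theorem.

\begin{question}
Let $X$ be any projective surface. What are the dimensions of the secant varieties of its tangential variety? When is the decomposition of a general point unique?
\end{question}

We work over $\CC$. Let $X\subset\PP^N=\PP(V^*)$ be an irreducible non-degenerate surface, where $V$ is the space of linear forms. It need not be smooth or linearly normal. Its {\bf tangential variety} $\tang(X)$ is the closure of the union of the tangent planes at smooth points. For a variety $Y\subset\PP^N$, the {\bf $s$-secant variety} $\sigma_s(Y)$ is the closure of the union of the spans of $s$ points of $Y$. It is {\bf defective} if its dimension is less than $\min\{N,\,s(\dim Y+1)-1\}$.

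For an irreducible curve $C$, let $\tang^j(C)$ be the closure of the union of its osculating spaces of order $j$. Thus $\tang^0(C)=C$, and $\tang^1(C)$ is the tangent developable. For a non-zero subspace $W\subset V$, let $X_W\subset\PP(W^*)$ be the projection of $X$. We set
$$
\kappa_j=\min\{\codim W \mid X_W\subset\tang^j(C)\text{ for some curve }C\subset\PP(W^*)\}.
$$
In other words, $\kappa_j-1$ is the least dimension of the vertex of a cone over some $\tang^j(C)$ that contains $X$. The {\bf cubic Veronese surface} is $\PP^2$ embedded in $\PP^9$ by all cubics.

\begin{thmA}
For every surface $X$ and every $s\geq1$,
$$
\dim\sigma_s(\tang(X))=\min\{N+1,\ 5s,\ 4s+\kappa_1,\ 3s+\kappa_0\}-1,
$$
unless $s=2$ and $X$ is the cubic Veronese surface, in which case the dimension is $8$. With this exception, $\sigma_s(\tang(X))$ is a cone whenever it is defective.
\end{thmA}

The theorem of \cite{CO18} and the case of the plane in \cite{Ba05} follow at once. So do the non-defectivity for linearly normal abelian surfaces and a closed formula for all toric surfaces (Corollaries \ref{cor:group} and \ref{cor:toric}).

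Write $\widehat T_p\subset V^*$ for the affine tangent space at a smooth point $p$. A {\bf decomposition} of $z\in V^*$ is an unordered set of $s$ pairs $(p_i,\xi_i)$ with $\xi_i\in\widehat T_{p_i}$ and $z=\sum\xi_i$. Consider the rational map sending $s$ points of $X$ to the span of their second osculating spaces. The {\bf contact locus} $\Delta\subset X$ is the closure of the set of points occurring in a general fibre of this map.

\begin{thmB}
Assume that $\dim\sigma_s(\tang(X))=5s-1$. A general vector of the affine cone over $\sigma_s(\tang(X))$ has more than one decomposition if and only if one of the following holds:
\begin{enumerate}
\item $N=5s-1$;
\item $s=1$ and $X$ is the Veronese surface in $\PP^5$;
\item $N\geq5s$, $s$ general triple points impose only $5s$ conditions on $V$, and $\Delta$ is a curve other than a union of $s$ lines.
\end{enumerate}
In case {\rm(3)}, if $s\neq2,3$, then $\kappa_j=(2-j)s$ for some $j\in\{0,1,2\}$.
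\end{thmB}

For Segre--Veronese surfaces this gives uniqueness in every subgeneric rank, with a single exception (Corollary \ref{cor:SV}). The case $s=1$ concerns the tangent degree, studied by Hernandez Gomez and Russo \cite{HR26}, and we claim no novelty for it. Uniqueness for sums of points of a Veronese variety and one tangent vector is treated in \cite{BB12}.

As in the papers listed above, the problem becomes one about the Hilbert function of general $(3,2)$-points. We do not specialize the points. A failure of maximal rank forces triple curves into the base locus, and these are of two kinds, like the contact curves of Chiantini and Ciliberto \cite{CC02}. We count the conditions they impose by differentiating with respect to parameters, as Ein and Lazarsfeld do in \cite{EL93}. The argument uses that these curves are divisors, and it does not settle the problem in higher dimension.

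\smallskip
\paragraph*{\bf Structure of the paper.} Section \ref{sec:schemes} translates the problem into one about $0$-dimensional schemes. Section \ref{sec:lemmata} studies the multiple base curves. Section \ref{sec:main} proves the two theorems and their corollaries.

\section{Secant varieties and $0$-dimensional schemes}\label{sec:schemes}

\begin{notation}
Fix a resolution $S\to X$ which is an isomorphism over the smooth locus. Let $L$ be the pull-back of $\mathcal O(1)$, so that $V\subset H^0(S,L)$. For $W\subset V$ and a subscheme $Z\subset S$, let $W(-Z)$ be the space of sections in $W$ vanishing on $Z$. Let $h_\mu(s)$ be the number of conditions imposed on $V$ by $s$ general points of multiplicity $\mu$.

Permutations preserve generality. Hence a constructible property that holds at one point of a general configuration holds at all its points. We refer to this as {\it symmetry}.
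\end{notation}

\subsection{Terracini's Lemma}
Near a smooth point $p$, choose coordinates $(u,w)$ and a holomorphic parametrization $x(u,w)\in V^*$ of $X$. Subscripts $u,w$ denote derivatives. Then
$$
\widehat T_p=\langle x,x_u,x_w\rangle=V(-2p)^\perp,\qquad O_p:=\widehat T_p+\langle x_{uu},x_{uw},x_{ww}\rangle=V(-3p)^\perp .
$$
We write $\Sym^k$ for the $k$-th symmetric power of the tangent space $\langle\partial_u,\partial_w\rangle$.

\begin{definition}
The {\bf $(3,2)$-point} $Z_{p,v}$ with support $p$ and direction $v=\partial_u$ is the scheme defined by $(u,w)^3+(w^2)$. Its span is
$$
A_{p,v}:=V(-Z_{p,v})^\perp=\langle x,x_u,x_w,x_{uu},x_{uw}\rangle.
$$
Let $c(s)$ be the number of conditions imposed on $V$ by $s$ general $(3,2)$-points. Let $e(W)$ be the number imposed on $W\subset V$ by a single general one.
\end{definition}

Let $\calE_s$ be the variety of ordered $s$-tuples of pairs $(p_i,\xi_i)$, with $p_i$ a smooth point and $\xi_i\in\widehat T_{p_i}$. It is irreducible of dimension $5s$. The sum map $\Sigma_s:\calE_s\to V^*$ dominates the affine cone over $\sigma_s(\tang(X))$. At $\beta\neq0$, $\gamma=0$, the derivatives of $\alpha x+\beta x_u+\gamma x_w$ with respect to $u,w,\alpha,\beta,\gamma$ span $A_{p,v}$. Generic smoothness gives the following form of Terracini's Lemma.

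\begin{lemma}\label{lem:terracini}
The affine tangent space to $\sigma_s(\tang(X))$ at a general point is $T=\sum_{i=1}^s A_{p_i,v_i}$, with the pairs $(p_i,v_i)$ general. In particular, $\dim\sigma_s(\tang(X))=c(s)-1$.
\end{lemma}

\subsection{From $(3,2)$-points to triple points}
For plane curves, a comparison of such schemes with fat points is proved in \cite{BCGI09}. We need a statement valid for any linear system.

\begin{lemma}\label{lem:one}
Suppose that $e(W)<\min\{5,\dim W\}$. Then $W(-Z_{p,v})=W(-3p)$ for general $(p,v)$, and the map $p\mapsto W(-3p)$ is not generically finite.
\end{lemma}

\begin{proof}
We project $x$ to $W^*$. If $X_W$ is a curve, we may take $x=x(t)$ for a local function $t$. A general $v$ has $dt(v)\neq0$, so both spaces are the annihilator of $\langle x,x',x''\rangle$. This depends only on $t$.

If $X_W$ is a surface, let $\II:\Sym^2\to W^*/\langle x,x_u,x_w\rangle$ be given by second derivatives. By hypothesis $\II(v\Sym^1)$ has dimension at most $1$ for general $v$. If $\II$ had rank at least $2$, the map $v\mapsto[\II(v^2)]$ would be non-constant, so $\II(v\Sym^1)$ would have dimension $2$. Hence $\II$ has rank at most $1$, and $\II(v^2)$ spans its image. This is the first claim.

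Dually, the quadratic terms at $p$ of the sections in $W(-2p)$ form a space $Q$ of dimension at most $1$. Let $f_p\in W(-3p)$ vary holomorphically with $p$, and let $g$ be its cubic term. The derivative of $f_p$ with respect to $p$, in a direction $\eta$, lies in $W(-2p)$ and has quadratic term $-\partial_\eta g$. So both partial derivatives of $g$ lie in $Q$. Therefore $g=0$, or $g=\ell^3$ with $Q=\langle\ell^2\rangle$. Some $\eta\neq0$ thus annihilates all these cubic terms, and it lies in the kernel of the differential of $p\mapsto W(-3p)$.
\end{proof}

For $p=(p_1,\ldots,p_s)$, put $\Phi_\mu(p)=V(-\mu p_1-\cdots-\mu p_s)$. This defines a rational map from $S^s$ to a Grassmannian.

\begin{lemma}\label{lem:triple}
If $c(s)<\min\{5s,N+1\}$, then $c(s)=h_3(s)$ and $\Phi_3$ is not generically finite.
\end{lemma}

\begin{proof}
The differences $c(k)-c(k-1)$ are non-increasing, so the last one is less than $5$. Hence Lemma \ref{lem:one} applies to the space $W$ of sections vanishing on the first $s-1$ schemes. It gives $O_{p_s}\subset T$, and so $T=\sum O_{p_i}$ by symmetry. It also shows that $T$ is constant when $p_s$ moves along a curve.
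\end{proof}

\section{Lemmata}\label{sec:lemmata}

\subsection{Conditions imposed by a moving multiple curve}
Let $\Gamma$ be a general member of a non-constant algebraic family of irreducible curves on $S$. The derivatives of its local equations with respect to the parameters span a subspace $\calN\subset H^0(\Gamma,\mathcal O_\Gamma(\Gamma))$, of dimension $\nu\geq1$. Given $W\subset V$, put
$$
R_j=W(-j\Gamma)/W(-(j+1)\Gamma)\subset H^0\big(\Gamma,L(-j\Gamma)|_\Gamma\big),\qquad r_j=\dim R_j .
$$
The curve $\mu\Gamma$ imposes $r_0+\cdots+r_{\mu-1}$ conditions on $W$.

\begin{lemma}\label{lem:layers}
We have $\calN\cdot R_{j+1}\subset R_j$. If $r_{j+1}>0$, then $r_j\geq r_{j+1}+\nu-1$. In particular, $r_\mu\geq1$ whenever $W(-\mu\Gamma)\neq0$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is general, every $f\in W(-(j+1)\Gamma)$ extends to a holomorphic family of such sections. Locally $f=\gamma^{j+1}h$, where $\gamma$ is an equation of $\Gamma$. Its derivative $(j+1)\gamma^j\dot\gamma h+\gamma^{j+1}\dot h$ lies in $W(-j\Gamma)$, which proves the inclusion. Non-zero spaces $U,U'$ of sections of line bundles on an integral curve satisfy $\dim UU'\geq\dim U+\dim U'-1$, as one sees from orders of vanishing at a smooth point. The other claims follow.
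\end{proof}

\subsection{Contact curves}
A {\bf pencil} is a dominant rational map from $S$ to a smooth curve, with irreducible general fibre. Its {\bf members} are the closures of the fibres.

\begin{proposition}\label{prop:contact}
Let $\mu\geq2$. Suppose that $h_\mu(s)\leq N$ and that $\Phi_\mu$ is not generically finite. Let $p\in S^s$ be general. Through each $p_i$ there is a unique irreducible curve $\Gamma_i$ along which all sections in $\Phi_\mu(p)$ vanish to order at least $\mu$. It is smooth at $p_i$, and near $p$ the fibre of $\Phi_\mu$ is $\prod\Gamma_i$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] The $\Gamma_i$ are members of a pencil that does not depend on $p$.
\item[(b)] We have $s\geq2$, the $\Gamma_i$ are all equal to one curve $\Gamma$ with $\nu\geq s$, and
\begin{equation}\label{eq:bound}
h_\mu(s)\geq\mu+\binom{\mu+1}{2}(s-1).
\end{equation}
If $s=2$ and equality holds, then $X$ is $\PP^2$ embedded by all forms of degree $\mu$.
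\end{enumerate}
\end{proposition}

\begin{proof}
{\sc Step 1: the curves.} Let $B_p$ be the locus where all sections in $\Phi_\mu(p)$ have multiplicity at least $\mu$. Some $p_i$ moves in the fibre through $p$, so it is not isolated in $B_p$. By symmetry, none is.

Fix $p_1,\ldots,p_{s-1}$ and put $V'=V(-\mu p_1-\cdots-\mu p_{s-1})$. Let $U\subset S$ be the open set where $g(q)=V'(-\mu q)$ has minimal dimension. Then
$$
B_p\cap U=g^{-1}(g(p_s)).
$$
The map $g$ is not constant, because a non-zero section does not vanish everywhere. Hence its image is a curve, and its Stein factorization is a pencil. Near $p_s$, the locus $B_p$ is the member $\Gamma_s$ through $p_s$, which is smooth there. Symmetry gives the other $\Gamma_i$. For $q$ near $p$, we have $\Phi_\mu(q)=\Phi_\mu(p)$ exactly when all $q_i$ lie in $B_p$. This describes the fibre.

\smallskip
{\sc Step 2: the dichotomy.} For $s=1$ we have proved (a), so let $s\geq2$. Suppose that $\Gamma_1$ does not meet $U$. Then it is one of the finitely many curves in $S\setminus U$, so it does not depend on $p_s$. By symmetry each $\Gamma_i$ depends only on $p_i$, and (a) holds.

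Otherwise $\Gamma_1$ is a component of the closure of $g^{-1}(g(p_s))$. Letting $p_s$ vary, we find infinitely many members of the pencil through $p_1$. So $p_1$ is a base point and lies on $\Gamma_s$. Uniqueness gives $\Gamma_1=\Gamma_s$, and by symmetry all the curves coincide.

\smallskip
{\sc Step 3: the bound.} Moving only $p_i$, transversally to $\Gamma$, gives an element of $\calN$ that is non-zero at $p_i$ and zero at the other points. Thus $\nu\geq s$. Since $\Phi_\mu(p)=V(-\mu\Gamma)\neq0$, Lemma \ref{lem:layers} gives $r_j\geq1+(\mu-j)(s-1)$ for $j\leq\mu$. Summing over $j<\mu$ gives \eqref{eq:bound}.

Let $s=2$ and suppose that equality holds. Then $\nu=2$, $r_j=\mu+1-j$ for $j\leq\mu$, and $r_j=0$ for $j>\mu$. Hence $\dim V=\binom{\mu+2}{2}$ and $R_0=\calN^\mu R_\mu$. So the image of $\Gamma$ in $X$ is a rational normal curve of degree $\mu$. The map from $\Gamma$ to this image is birational, whence $\Gamma\simeq\PP^1$ and $L\cdot\Gamma=\mu$. From $\nu=2$ we get $\Gamma^2\geq1$, and from $R_\mu\neq0$ we get $\Gamma^2\leq1$.

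A smooth rational curve of self-intersection $1$ is the pull-back of a line under a birational morphism $S\to\PP^2$ \cite[V.4.3]{BHPV}. Push-forward embeds $V$ in the space of plane forms of degree $L\cdot\Gamma=\mu$. The dimensions agree, so $V$ is that whole space.
\end{proof}

\subsection{Triple members of a pencil}
Fix a pencil with general member $F_t$. Let $K$ be the function field of its base, with a non-zero derivation denoted by a prime. The next proof uses the normal form of a curve in a Grassmannian; compare \cite{GH79}.

\begin{lemma}\label{lem:normal}
Suppose that $3F_t$ imposes at most $5$ conditions on $W_1\subset V$, and that $W_1(-3F_{t_1}-\cdots-3F_{t_s})$ has dimension $d>0$ for general $t_i$. Then there are $W\subset W_1$, $j\in\{0,1,2\}$ and a curve $C$ such that $X_W\subset\tang^j(C)$ and $d=\dim W-(j+3)s$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:layers}, $r_0\geq r_1\geq r_2\geq r_3\geq1$. As $r_0+r_1+r_2\leq5$, we get $r_3=1$. Put $E=W_1^*$. The spaces $W_1(-(k+1)F_t)^\perp$ define $K$-subspaces $B^k\subset E\otimes K$. The derivative of a family of sections in $W_1(-(k+2)F_t)$ lies in $W_1(-(k+1)F_t)$. Dually, $(B^k)'\subset B^{k+1}$.

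Put $M_0=B^2$ and $M_{i+1}=\{m\in M_i\mid m'\in M_i\}$. Derivation induces a $K$-linear map $M_i\to(E\otimes K)/M_i$ with kernel $M_{i+1}$. Its image lies in $B^3/B^2$ if $i=0$, and in $M_{i-1}/M_i$ if $i>0$. By induction, $\dim M_i/M_{i+1}\leq1$ for all $i$.

Let $e$ be the first index with $M_{e+1}=M_e$; thus $e\leq5$. Being stable under derivation, $M_e$ equals $\Lambda\otimes K$ for a proper subspace $\Lambda\subset E$. Now $B^0\subset M_2$, and the spaces $B^0_t$ span $E$. Hence $e\geq3$. Choose $\alpha\in M_{e-1}\setminus M_e$. Then $\alpha^{(k)}\in M_{e-1-k}\setminus M_{e-k}$ for $k<e$, so
$$
M_i=\Lambda\otimes K+\langle\alpha,\alpha',\ldots,\alpha^{(e-1-i)}\rangle\qquad(0\leq i<e).
$$
Let $W=\Lambda^\perp\subset W_1$ and $j=e-3$. Then $\alpha$ defines a non-degenerate curve $C\subset\PP(W^*)$, and $B^0\subset M_2$ says that $X_W\subset\tang^j(C)$.

Finally, $f\mapsto\langle f,\alpha\rangle$ embeds $W$ in $K$. It identifies $W_1(-3F_t)$ with the functions in $W$ vanishing to order at least $e$ at $t$. By the non-vanishing of Wronskians, a general $e$-fold point imposes $\min\{e,\dim U\}$ conditions on any finite-dimensional $U\subset K$. Since $d>0$, we get $d=\dim W-es$.
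\end{proof}

Let $a(k)$ be the number of conditions imposed on $V$ by $k$ general triple members.

\begin{proposition}\label{prop:pencil}
Suppose that $a(s)\leq N$, and that either $a(s)<5s$, or $a(s)=5s$ and $s\neq2,3$. Then there are $W\subset V$, $j\in\{0,1,2\}$ and a curve $C$ such that $X_W\subset\tang^j(C)$ and
$$
a(s)=\codim W+(j+3)s.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:normal}, it suffices to find a fixed $W_1$ on which $3F_t$ imposes at most $5$ conditions, and which contains $V(-3\sum_{i\leq s}F_{t_i})$ for general $t_i$. Put $\delta_k=a(k)-a(k-1)$. This is a non-increasing sequence.

\smallskip
{\sc Case $\delta_1\leq5$.} Take $W_1=V$.

\smallskip
{\sc Case $\delta_k=\delta_{k+1}\leq5$ for some $k<s$.} We use a stationarity argument as in \cite{Ad87,BC23}. Put $D_t=V(-3F_t)^\perp$. The space $J=D_t\cap(D_{t_1}+\cdots+D_{t_k})$ has dimension $\delta_1-\delta_{k+1}$. Omitting any one $D_{t_i}$ gives a subspace of $J$ of dimension $\delta_1-\delta_k$, hence $J$ itself. So $J=J_t$ depends only on $t$. The span $\Lambda$ of the general $J_t$ lies in the sum of any $k$ general $D_{t_i}$. Also $\dim D_t/(D_t\cap\Lambda)\leq\delta_k$. Take $W_1=\Lambda^\perp$.

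\smallskip
{\sc Case $\delta_s\leq3$.} For $V'=V(-3\sum_{i<s}F_{t_i})$, Lemma \ref{lem:layers} gives $r_0=1$. So ratios of sections in $V'$ are constant on the members, and belong to $K$. Thus $V'$ spans a one-dimensional $K$-space $M$ of rational sections of $L$, independent of $t_s$. But $M$ is also spanned by $V(-3\sum_{i\leq s}F_{t_i})\neq0$, which is symmetric in the $t_i$. So $M$ is independent of all of them. Take $W_1=V\cap M$, on which $3F_t$ imposes at most $3$ conditions.

\smallskip
If none of these cases occurs, then $\delta_1\geq6$, $\delta_s\geq4$, and each of $4$ and $5$ occurs at most once among $\delta_1,\ldots,\delta_s$. Then $a(s)\geq6$ if $s=1$, $a(s)\geq10$ if $s=2$, and $a(s)\geq6s-3$ if $s\geq3$. This contradicts the hypothesis.
\end{proof}

\subsection{Tangent planes in $\PP^4$}

\begin{lemma}\label{lem:P4}
If $\dim W=e(W)=5$, then the map $\calE_1\to W^*$ has degree at least $2$.
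\end{lemma}

\begin{proof}
We work in $W^*$. Here $\II$ has rank $2$, and the map is dominant. Suppose that it is birational. By Zariski's Main Theorem, it contracts every hypersurface on which its Jacobian vanishes.

At the point $\alpha x+x_v$, the Jacobian is a unit times $\det\II(v,\cdot)$, a binary quadric in $v$. Near a general point, choose coordinates in which $v=\partial_u$ is everywhere a root. Then $(u,w,\alpha,\beta)\mapsto\alpha x+\beta x_u$ is nowhere immersive. So for general $\alpha,\beta$ there is a direction $\eta$ with
$$
\alpha x_\eta+\beta x_{u\eta}\in\langle x,x_u\rangle .
$$
Then $v\eta$ spans $\ker\II$, so $\eta$ does not depend on $\alpha,\beta$. It follows that $\eta=v$ and $x_{uu}\in\langle x,x_u\rangle$. Hence $X_W$ is ruled by lines. Since it spans $\PP^4$, only one line passes through a general point.

Write $x=a(t)+u\,b(t)$. The tangent planes along a line fill a dense subset of the hyperplane $H_t=\langle a,b,a',b'\rangle$. By birationality a general vector lies in only one $H_t$, so the $H_t$ form a linear pencil. The vectors $a,b$ lie in $H_t$ together with their derivatives, so they lie in the base locus of this pencil. Then $X_W$ is degenerate, a contradiction.
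\end{proof}

\section{Main results}\label{sec:main}

\subsection{Dimensions}
We first compute the Hilbert function of general $(3,2)$-points.

\begin{theorem}\label{thm:HF}
If $X$ is the cubic Veronese surface, then $c(2)=9$. In every other case,
$$
c(s)=\min_{W\subset V}\{\codim W+s\,e(W)\}=\min\{N+1,\ 5s,\ 4s+\kappa_1,\ 3s+\kappa_0\}.
$$
\end{theorem}

\begin{proof}
Clearly $c(s)\leq\codim W+s\,e(W)$ for every $W$. We have $e(0)=0$ and $e(V)\leq5$. Also $e(W)\leq3$ if $X_W$ is a curve, and $e(W)\leq4$ if it is a tangent developable. So each of the three quantities in the statement is at most the next one. We may therefore assume that $c(s)<\min\{5s,N+1\}$.

By Lemma \ref{lem:triple}, $c(s)=h_3(s)$ and Proposition \ref{prop:contact} applies with $\mu=3$. In case (b), we have $6s-3\leq c(s)<5s$. So $s=2$, equality holds in \eqref{eq:bound}, and $X$ is the cubic Veronese surface. In case (a), we have $c(s)=a(s)$, and Proposition \ref{prop:pencil} gives $c(s)\geq\kappa_j+(j+3)s$. Here $j\leq1$, because $c(s)<5s$. This proves the formula.

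For the cubic Veronese surface, the only cubic with two given triple points is the cube of the line through them. Thus $c(2)\leq h_3(2)=9$, and Lemma \ref{lem:triple} gives equality.
\end{proof}

\begin{theorem}\label{thm:dim}
For every surface $X$ and every $s\geq1$,
$$
\dim\sigma_s(\tang(X))=\min\{N+1,\ 5s,\ 4s+\kappa_1,\ 3s+\kappa_0\}-1,
$$
unless $s=2$ and $X$ is the cubic Veronese surface, in which case the dimension is $8$. With this exception, $\sigma_s(\tang(X))$ is a cone whenever it is defective.
\end{theorem}

\begin{proof}
The formula follows from Lemma \ref{lem:terracini} and Theorem \ref{thm:HF}. Since $e(V)=\dim\tang(X)+1$, a defect means that $c(s)=\codim W+s\,e(W)$ for some $W\neq0,V$. This equality forces every section vanishing on the $s$ schemes to lie in $W$. So the general tangent space contains the fixed space $W^\perp\neq0$, and the variety is a cone.
\end{proof}

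\begin{corollary}\label{cor:group}
Suppose that the projective automorphisms of $X$ leave no non-empty proper linear subspace of $\PP^N$ invariant. Then $\sigma_s(\tang(X))$ is not defective, unless $s=2$ and $X$ is the cubic Veronese surface. This applies to Veronese surfaces, Segre--Veronese surfaces and linearly normal abelian surfaces.
\end{corollary}

\begin{proof}
The vertex of a defective secant variety would be such a subspace. For abelian surfaces, the theta group acts irreducibly on $V$ \cite{Mu66}.
\end{proof}

\begin{corollary}\label{cor:toric}
Let $X$ be the toric surface given by the monomials with exponents in a finite set $\calA\subset\mathbb Z^2$. Let $\lambda$ be the largest number of collinear points of $\calA$. With the same exception,
$$
\dim\sigma_s(\tang(X))=\min\{|\calA|,\ 5s,\ |\calA|-\lambda+3s\}-1 .
$$
\end{corollary}

\begin{proof}
Collinear exponents define a curve, which gives the upper bound. The subspaces $W$ of given dimension with $e(W)\leq e$ form a closed, torus-invariant subset of a Grassmannian. By Borel's fixed point theorem, the first minimum in Theorem \ref{thm:HF} is attained at a space $W$ spanned by the monomials of some $\calB\subset\calA$. We may assume that $e(W)<\min\{5,|\calB|\}$.

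By Lemma \ref{lem:one}, $e(W)$ is the number of conditions imposed on $W$ by a triple point. Using logarithmic derivatives, this is the number imposed by $\calB$ on polynomials of degree at most $2$. If $e(W)\leq3$, then $\calB$ is collinear and $e(W)=3$. If $e(W)=4$, any five points of $\calB$ include four collinear ones, so all but one of its points are collinear. In both cases $\codim W+s\,e(W)\geq|\calA|-\lambda+3s$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:uniq}
Assume that $\dim\sigma_s(\tang(X))=5s-1$. A general vector of the affine cone over $\sigma_s(\tang(X))$ has more than one decomposition if and only if one of the following holds:
\begin{enumerate}
\item $N=5s-1$;
\item $s=1$ and $X$ is the Veronese surface in $\PP^5$;
\item $N\geq5s$, $h_3(s)=5s$, and $\Delta$ is a curve other than a union of $s$ lines.
\end{enumerate}
In case {\rm(3)}, if $s\neq2,3$, then $\kappa_j=(2-j)s$ for some $j\in\{0,1,2\}$.
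\end{theorem}

\begin{proof}
The map $\Sigma_s$ is generically finite. So all decompositions of a general vector are general in $\calE_s$, and they give the same tangent space $T=\bigoplus A_i$, where $A_i=A_{p_i,v_i}$. Since the $\widehat T_{p_i}$ are independent, a decomposition is determined by its points.

\smallskip
{\sc Step 1: $N=5s-1$.} We degenerate to a tangential projection, as in \cite{CR06}. Fix a general point of $\calE_{s-1}$, with local coordinates $y$ centred there. The maps
$$
G_\varepsilon(y,b)=\varepsilon^{-1}\big(\Sigma_{s-1}(\varepsilon y)-\Sigma_{s-1}(0)\big)+\Sigma_1(b),\qquad b\in\calE_1,
$$
extend holomorphically to $G_0(y,b)=d\Sigma_{s-1}(y)+\Sigma_1(b)$. Apply Lemma \ref{lem:P4} to $W=(A_1+\cdots+A_{s-1})^\perp$. A general vector then has two preimages under $G_0$, with different points $p_s$, at which $G_0$ is a local isomorphism. They persist for small $\varepsilon\neq0$. Multiplying by $\varepsilon$, we obtain an open set of vectors with two decompositions.

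\smallskip
From now on $N\geq5s$. A tangent vector to the variety of all the spaces $T$ is a linear map $T\to V^*/T$. Let $\Pi\subset T$ be the common kernel of these maps. It depends only on $T$. Moving the $i$-th pair gives maps that vanish on $A_k$ for $k\neq i$. Hence $\Pi=\bigoplus\Pi_i$ with $\Pi_i\subset A_i$. Also $\Pi_i\neq A_i$, for otherwise $T$ would be constant and contain $X$.

Since $\Pi$ is a function of $T$, the same tangent vectors induce maps $\Pi\to V^*/\Pi$. For $\xi\in\Pi$, let $\rk\xi$ be the dimension of the space of its images. This function also depends only on $T$.

\smallskip
{\sc Step 2: $h_3(s)>5s$.} Take coordinates at $p_i$ with $v_i=\partial_u$, and write nearby directions as $\partial_u+\theta\partial_w$. By symmetry $x_{ww}\notin T$. The space $\Pi_i$ contains $\langle x,x_u\rangle$. The vectors $\partial_\theta,\partial_u,\partial_w$ send $a\,x_{uu}+b\,x_{uw}+c\,x_w$ to
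$$
b\,x_{ww},\qquad a\,x_{uuu}+b\,x_{uuw},\qquad a\,x_{uuw}+b\,x_{uww}+c\,x_{ww}\pmod T .
$$

Suppose first that $\Pi_i=\langle x,x_u\rangle$. The same three vectors send $\alpha x+\beta x_u$ to $\beta x_w$, $\beta x_{uu}$ and $\alpha x_w+\beta x_{uw}$ modulo $\Pi$. So the rank is $3$ if $\beta\neq0$, and $1$ if $\beta=0\neq\alpha$. Ranks add over $i$, because $T/\Pi=\bigoplus A_i/\Pi_i$. Hence the $p_i$ are exactly the points of rank $1$. They are determined by $T$, and the decomposition is unique.

Otherwise $x_{uuu}\in T$ and $x_{uuw}+c\,x_{ww}\in T$ for some $c$. Then $\partial_u+c\,\partial_\theta$ induces the zero map on $T$, so $p_i$ moves while $T$ stays fixed. Thus all sections in $T^\perp$ are singular along a curve $\Gamma_i$ through $p_i$. One of them has quadratic term $w^2$, so $\Gamma_i$ is unique, smooth at $p_i$ and tangent to $v_i$.

Choose general points $q_i\in\Gamma_i$. We claim that the $2s$ points $p_i,q_i$ are general on $S$. Let $\widetilde S$ be the blow-up of $S\times S$ along the diagonal. Let $Y_k\subset\widetilde S^s$ be the closure of the set of tuples
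$$
\big((p_1,q_1),\ldots,(p_k,q_k),(p_{k+1},v_{k+1}),\ldots,(p_s,v_s)\big).
$$
Each $Y_k$ is irreducible, and letting $q_k$ tend to $p_k$ shows that $Y_{k-1}\subsetneq Y_k$. As $\dim Y_0=3s$, we get $\dim Y_s=4s$, which proves the claim.

The sections in $T^\perp$ are singular at these $2s$ points. Also $h_2(2s)\geq5s$, because $\sigma_s(\tang(X))\subset\sigma_{2s}(X)$. So $T^\perp=\Phi_2(p,q)$, and Proposition \ref{prop:contact} applies to $2s$ double points. Case (a) is impossible, since $q_1\in\Gamma_1$. Hence $5s\geq2+3(2s-1)$. So $s=1$, equality holds, and $X$ is the Veronese surface. There the conic $\ell m$ lies in the tangent planes at both $\ell^2$ and $m^2$.

\smallskip
{\sc Step 3: $h_3(s)=5s$ and $\Phi_3$ is generically finite.} Now $T=\sum O_{p_i}$ does not depend on the directions, and $\Pi_i\supset\widehat T_{p_i}$. Let $H\subset\Sym^3$ be the kernel of the third derivatives at $p_i$ modulo $T$. Put $Q=\{q\in\Sym^2\mid q\Sym^1\subset H\}$. Then $\Pi_i/\widehat T_{p_i}\simeq Q\cap v_i\Sym^1$.

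If $\dim Q\geq2$, then $Q\Sym^1\supset\eta\Sym^2$ for some $\eta\neq0$. Such an $\eta$ would lie in the kernel of $d\Phi_3$. Hence $\dim Q\leq1$, and since $v_i$ is general, $\Pi_i=\widehat T_{p_i}$.

Put $P=\bigoplus\widehat T_{p_i}$. As $\dim T=5s$, at each $p_i$ we have
\begin{equation}\label{eq:II}
x_{\eta v_i}\notin P\qquad\text{for every tangent vector }\eta\neq0 .
\end{equation}
So the elements of rank $0$ form the span of $p_1,\ldots,p_s$. By the trisecant lemma, the span of $s\leq N-2$ general points of $X$ meets $X$ only in those points; see \cite{CC02}. Hence the decomposition is unique.

\smallskip
{\sc Step 4: $h_3(s)=5s$ and $\Phi_3$ is not generically finite.} Proposition \ref{prop:contact} applies, and $\Delta$ is a curve. Case (b) forces $s\in\{2,3\}$ by \eqref{eq:bound}. For other $s$, Proposition \ref{prop:pencil} gives $\kappa_j\leq(2-j)s$ for some $j$, and equality holds by Theorem \ref{thm:HF}. This is the last assertion of the theorem.

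Over each component of the general fibre of $\Phi_3$, the variety $\calE_s$ has dimension $4s$. It maps generically finitely to $\Pi$, which has dimension at most $4s$. So it dominates $\Pi$.

Suppose that $\Delta$ consists of $s$ lines. Then we are in case (a), and $x=a(t)+u\,b(t)$ near $p_i$. The tangent spaces $\langle a,b,a'+ub'\rangle$ along $\Gamma_i$ sweep out $\langle a,b,a',b'\rangle$ birationally. The direct sum of these $s$ spaces is $\Pi$, so the decomposition is unique.

Conversely, suppose that the decomposition is unique. Then the components of the fibre differ only by permutations, so $\Delta$ is the image of $\bigcup\Gamma_i$. It remains to show that case (a) holds and that the $\Gamma_i$ are lines.

\smallskip
{\sc Step 5: absence of folds.} Choose coordinates with $\Gamma_i=\{w=0\}$, and put $x_i=x(u_i,0)$, $y_i=x_w(u_i,0)$. The map
$$
(u_i,\alpha_i,\beta_i,\gamma_i)_i\longmapsto\sum_i(\alpha_ix_i+\beta_ix_i'+\gamma_iy_i)\in\Pi
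$$
has Jacobian
$$
D=\pm\bigwedge_i\big(x_i\wedge x_i'\wedge y_i\wedge(\beta_ix_i''+\gamma_iy_i')\big)\not\equiv0 .
$$
Suppose that at some zero of $D$, the derivative of $D$ along a vector in the kernel of the differential is non-zero. Then the map has a fold there and is locally two-to-one. Uniqueness excludes this.

Assume that $\partial D/\partial\beta_1\not\equiv0$. Since $D$ is linear in $(\beta_1,\gamma_1)$, it has a zero where $\partial D/\partial\beta_1\neq0$. A kernel vector there has $\dot u_1\neq0$. Replacing $\alpha_1$ by $\alpha_1+c$ does not affect $D$, and changes the kernel vector only by replacing $\dot\beta_1$ with $\dot\beta_1-c\,\dot u_1$. For general $c$ we get a fold. So $D$ does not involve any $\beta_i$, and $D=D_0\gamma_1\cdots\gamma_s$.

Thus the $y_i'$ form a basis of $\Pi/P$. Write $x_i''\equiv\sum_k c_{ik}y_k'$ modulo $P$. The form of $D$ says that all principal minors of $(c_{ik})$ vanish. Then the directed graph of non-zero entries has no cycle, since a shortest one would give a non-zero principal minor. So some row is zero. By symmetry, $x_i''\in P$ for all $i$.

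Let $c$ be the coefficient of $y_1$ in $x_1''\in P$. At a point with $\beta_1=1$, $\gamma_1=0$ and the other $\gamma_i$ non-zero, there is a kernel vector with $\dot u_1=1$ and $\dot\gamma_1=-c$. There is no fold, so $c=0$. Put $P'=\bigoplus_{i\geq2}\widehat T_{p_i}$. We have shown that $x_1''\in\langle x_1,x_1'\rangle+P'$ for general $u_1$. Hence the span $B\subset V^*$ of $\Gamma_1$ satisfies
\begin{equation}\label{eq:B}
B\subset\langle x_1,x_1'\rangle+P'\subset P .
\end{equation}

\smallskip
{\sc Step 6: conclusion.} In case (b), $\dim B=r_0$. The $p_i$ are general on $\Gamma$ and $r_1\geq s$, so $y_2,\ldots,y_s$ are independent modulo $B$. Then \eqref{eq:B} gives $r_0+s-1\leq3s-1$. By Lemma \ref{lem:layers},
$$
5s=r_0+r_1+r_2\leq3r_0-3(s-1)\leq3s+3,
$$
which contradicts $s\geq2$.

So case (a) holds, and $B$ stays fixed while $p_2,\ldots,p_s$ move freely. Let $b=\sum_{i\geq2}\xi_i$, with $\xi_i\in\widehat T_{p_i}$, be a local holomorphic section of $B\cap P'$. Its derivative as $p_i$ moves in the direction $v_i$ lies in $B\subset P$. By \eqref{eq:II}, $\xi_i\in\langle x_i\rangle$. Therefore $B\cap P'\subset\langle x_2,\ldots,x_s\rangle$.

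The derivative of $b$ then lies again in $B\cap P'$. If $\xi_i\neq0$, its $i$-th component is not in $\langle x_i\rangle$, a contradiction. Hence $B\cap P'=0$, and \eqref{eq:B} shows that $\Gamma_1$ is a line. By symmetry, so is every $\Gamma_i$.
\end{proof}

We end with the surfaces studied in \cite{CO18}.

\begin{corollary}\label{cor:SV}
Let $X$ be $\PP^1\times\PP^1$ embedded in bi-degree $(a,b)$, and let $5s<(a+1)(b+1)$. A general sum of $s$ tangent vectors has a unique decomposition, except for $a=b=s=3$, where it has exactly two. If $5s=(a+1)(b+1)$, the decomposition is never unique.
\end{corollary}

\begin{proof}
Corollary \ref{cor:toric} gives $c(s)=5s$, so only case (3) of Theorem \ref{thm:uniq} has to be examined. Let $(m,n)$ be the bi-degree of $\bigcup\Gamma_i$. Then $a\geq3m$, $b\geq3n$, and
$$
5s=h_3(s)=3m(b+1)+3n(a+1)-9mn .
$$
If $mn=0$, the curve consists of $s$ rulings and the right-hand side is at least $6s$, which is impossible. Otherwise the right-hand side is at least $9mn+3m+3n$. The curve passes through $s$ general points, so $s\leq mn+m+n$. These inequalities force $m=n=1$ and $a=b=s=3$.

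In that case $T^\perp$ is spanned by the cube of the $(1,1)$-curve through the three points. All decompositions have their points on this curve, which we take to be the diagonal. In the Clebsch--Gordan decomposition of $\Sym^3\CC^2\otimes\Sym^3\CC^2$, the tangent space at $(\ell,\ell)$ is $\ell^5\CC^2\oplus\langle\ell^4\rangle$. So $\Pi=\Sym^6\CC^2\oplus\Sym^4\CC^2$.

By apolarity, decompositions of a general $(z_6,z_4)\in\Pi$ correspond to cubics $g$ with distinct roots such that $g$ is apolar to $z_4$ and $g^2$ is apolar to $z_6$. The first condition defines a pencil whose general member has distinct roots. The second is a general quadratic equation on this pencil, so there are exactly two solutions.
\end{proof}

\end{document}
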